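\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Var}{\operatorname{Var}}

\title{Rank-one matrix estimation at the tricritical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite-size behaviour of the spiked Wigner model at its tricritical point, where the detectability transition turns from continuous to discontinuous. In a window of width $N^{-2/5}$ the overlap is of order $N^{-1/5}$ and the log-likelihood ratio is of order $N^{1/5}$. After rescaling they converge jointly to the location and the height of the maximum of an integrated Brownian motion with quartic drift. The leading corrections to the mutual information and to the minimal mean square error follow.
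\end{abstract}

\textbf{keywords}: Spiked Wigner model, Nishimori line, tricritical point, finite-size scaling

\section{Introduction}
This paper concerns the estimation of a vector with $N$ independent entries from a noisy observation of the rank-one matrix it generates. The posterior law is a mean-field spin glass on the Nishimori line, and its limiting free energy is given by the replica symmetric formula \cite{BDM,LM,BM}. For a centred prior of unit variance, the nature of the phase transition depends on the squared third moment $\kappa$, and $\kappa>2$ forces a discontinuous transition \cite{LKZ}. The borderline $\kappa=2$ is the tricritical point. Its best known instance is the detection of two unequal communities when the smaller one has relative size $1/2-1/\sqrt{12}$ \cite{BDM,CLM}.

The replica formula does not say how well the signal can be estimated at the transition, only that the overlap tends to zero. Finer results hold away from the transition: below it the log-likelihood ratio is asymptotically Gaussian and the overlap is of order $N^{-1/2}$ \cite{EKJ}. At ordinary critical points the known results are governed by the edge of the spectrum. This is so for the spherical model \cite{JKOP} and for the Sherrington--Kirkpatrick model, where Du and Huang recently found the overlap scale $N^{-1/3}$ and its limit law \cite{DH1,DH2}. We know of no corresponding result, or prediction, for the tricritical point.

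Our main result, Theorem \ref{main} in Section \ref{sec4}, gives the exponents and the explicit limit law at that point. They differ both from those of the spectral edge and from those suggested by the quartic Landau potential. The proof trades a small part of the matrix observation for an external field. This stabilises the overlap at any prescribed value, and the free energy of the stabilised system obeys a functional central limit theorem. We use Guerra's interpolation \cite{Guerra} in its form on the Nishimori line \cite{KXZ,BM,ACCM}, the decomposition by overlap with the signal from \cite{EK}, and the cavity method \cite{Tal,EKJ}. The passage from disorder chaos to Gaussian fluctuations follows \cite{Cha,CDP}.

Section \ref{sec2} introduces the model and the limiting process. Section \ref{sec3} compares the model with the stabilised systems. Section \ref{sec4} contains the limit theorem and some properties of the limit, and Section \ref{sec5} lists the questions left open. The cavity computations are in Appendix \ref{appA}. Appendix \ref{appB} verifies our hypothesis for two unequal communities.

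\section{Definitions and basic properties}\label{sec2}
Let $P$ be a probability measure on $\mathbb R$ with bounded support, mean $0$ and variance $1$, and set $\kappa=(\int x^3dP)^2$. The signal $x^0$ has law $P^{\otimes N}$. We observe
\[
Y_{ij}=\sqrt{\frac{\lambda}{2N}}\,x^0_ix^0_j+W_{ij}\quad(1\le i,j\le N),\qquad\text{and}\qquad hx^0+B(h),
\]
where the $W_{ij}$ are independent standard Gaussians and $B$ is an independent Brownian motion in $\mathbb R^N$. The symmetric part of $Y$ is a sufficient statistic and is the usual spiked Wigner matrix. The second observation, the \emph{field}, is only a tool: the main theorem concerns $h=0$.

Write $R(x,x')=x\cdot x'/N$ and
\begin{multline*}
H_{\lambda,h}(x)=\sqrt{\frac{\lambda}{2N}}\sum_{i,j}W_{ij}x_ix_j+\frac{\lambda N}{2}R(x,x^0)^2-\frac{\lambda N}{4}R(x,x)^2\\
+x\cdot B(h)+hNR(x,x^0)-\frac{hN}{2}R(x,x).
\end{multline*}
Then $Z(\lambda,h)=\int e^{H_{\lambda,h}}dP^{\otimes N}$ is the likelihood ratio against pure noise, and the Gibbs measure $\langle\cdot\rangle$ is the posterior. We denote independent samples from it by $x^1,x^2,\dots$, and put $R_{\alpha\beta}=R(x^\alpha,x^\beta)$ and $\nu=\E\langle\cdot\rangle$. At $h=0$ the mutual information and the minimal mean square error are
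\begin{align}
I_N&=I(x^0;Y)=\frac{\lambda N}{4}-\E\log Z(\lambda,0)+O(1),\label{info}\\
\mathrm{MMSE}_N&=\frac1{N^2}\sum_{i,j}\E\big(x_i^0x_j^0-\langle x_ix_j\rangle\big)^2=1-\nu(R_{12}^2)+O(1/N).\label{mmse}
\end{align}

For $\xi_0\sim P$ and an independent standard Gaussian $z$, define the one-body functions
\[
\Lambda_m(y,y')=\log\E\Big(\int e^{\sqrt y\,z\xi+y'\xi\xi_0-y\xi^2/2}dP(\xi)\Big)^m,\qquad \psi(y)=\partial_m\Lambda_m(y,y)\big|_{m=0}.
\]
By Gaussian integration by parts, $\Lambda_m(y,y')$ is smooth in $(m,y,y')$ for $y\ge0$, and its Taylor coefficients at $y=y'=0$ are polynomials in $m$. For integer $m\ge1$ it equals $\log\E\exp(y'\sum_\alpha\xi_0\xi_\alpha+y\sum_{\alpha<\beta}\xi_\alpha\xi_\beta)$, with $\xi_1,\dots,\xi_m$ independent copies of $\xi_0$. A cumulant expansion therefore gives, for $|m|\le1/2$,
\begin{multline}\label{taylor}
\Lambda_m(y,y')=\frac m2y'^2+\frac{m(m-1)}4y^2+\frac{\kappa m}6y'^3+\frac{m(m-1)}2yy'^2\\
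+m(m-1)\Big(\frac\kappa{12}+\frac{m-2}6\Big)y^3+O\big(|m|(y+|y'|)^4\big).
\end{multline}
In particular $\psi(y)=y^2/4+(\kappa-2)y^3/12+O(y^4)$. The replica formula states that $N^{-1}\E\log Z(\lambda,0)$ tends to $\sup_{y\ge0}[\psi(y)-y^2/(4\lambda)]$, which explains the following definition.

\begin{definition}[Tricritical prior]
The prior $P$ is \emph{tricritical} if $U(y):=y^2/4-\psi(y)$ is positive for all $y>0$ and $U(y)=cy^4+O(y^5)$ at $0$, with $c>0$.
\end{definition}

From now on $P$ is tricritical, so that $\kappa=2$. The two-community prior mentioned in the introduction is tricritical with $c=3/8$, by Proposition \ref{example}. On any bounded interval of values $y\geq 0$ we have $U(y)\ge c_0y^4$ for some $c_0>0$ and, uniformly in $|m|\le1/2$,
\begin{equation}\label{diag}
\Lambda_m(y,y)=\frac{m(1+m)}4y^2-mU(y)+O(m^2y^3).
\end{equation}
Indeed $(\Lambda_m(y,y)-m\psi(y))/m^2$ is smooth, and its expansion is read from \eqref{taylor}.

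\begin{definition}[Limiting process]
Let $w\in\mathbb R$ and let $\omega$ be a standard Brownian motion. We set
\begin{equation}\label{limit}
\X(a)=\frac w4a^2-ca^4+\int_0^a\omega(v)\,dv,\qquad a\ge0.
\end{equation}
\end{definition}

\begin{proposition}\label{argmax}
Almost surely $\X$ has a unique maximiser $Q$, and $Q>0$, $\X(Q)>0$. The law of $Q$ has no atoms. The function $w\mapsto\E\X(Q)$ is finite and differentiable, with derivative $\E Q^2/4$.
\end{proposition}
\begin{proof}
The variable $\sup_a(1+a)^{-2}|\int_0^a\omega|$ has Gaussian tails. Hence the maximum is attained, and both its value and its location have all moments, locally uniformly in $w$. A continuous Gaussian process whose increments have non-zero variance has almost surely at most one maximiser \cite[Lemma 2.6]{KP}. By scaling and Blumenthal's zero-one law, $\limsup_{a\downarrow0}a^{-3/2}\int_0^a\omega>0$. Thus $\X(Q)>0$ and $Q>0$. It follows that $\omega(Q)=4cQ^3-wQ/2$, which excludes atoms. The derivative is obtained from uniqueness and dominated convergence.
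\end{proof}

\subsection{Nishimori identities and Gaussian inequalities}
By Bayes' rule the sequence $x^0,x^1,x^2,\dots$ is exchangeable under $\nu$. Together with integration by parts this gives
\begin{equation}\label{nish}
\partial_\lambda\E\log Z=\frac N4\nu(R_{12}^2),\qquad\partial_h\E\log Z=\frac N2\nu(R_{12}).
\end{equation}
These identities hold for any compactly supported law of $x^0$, product or not. Since $\mathrm{MMSE}_N$ is non-increasing in $\lambda$, the function $\E\log Z$ is convex in $\lambda$.

We use two standard facts. The first is Kahane's inequality \cite{Kah}. If $G,G'$ are centred Gaussian fields with $\E G(x)G(x')\ge\E G'(x)G'(x')$ for all $x,x'$, if $\pi$ is a finite measure and if $\Phi$ is concave, then
\begin{equation}\label{kahane}
\E\,\Phi\Big(\int e^{G-\E G^2/2}d\pi\Big)\le\E\,\Phi\Big(\int e^{G'-\E G'^2/2}d\pi\Big).
\end{equation}
The second is the covariance identity. If $g,g'$ are independent standard Gaussian vectors and $g_t=tg+\sqrt{1-t^2}\,g'$, then for Lipschitz functions $f_1,f_2$
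\begin{equation}\label{cov}
\operatorname{Cov}(f_1(g),f_2(g))=\int_0^1\E\,\nabla f_1(g)\cdot\nabla f_2(g_t)\,dt.
\end{equation}
It implies the Poincar\'e inequality $\Var f\le\E|\nabla f|^2$.

\section{Stabilised model and interpolation bounds}\label{sec3}
Fix $w\in\mathbb R$ and set
\[
\rho=N^{-1/5},\qquad\lambda=1+w\rho^2,\qquad\delta=\rho^{9/8},\qquad\lambda'=\lambda-\delta,\qquad L=\log N.
\]
We take $N$ large. The positive constants $C,c_0,c_1$ do not depend on $N$ and may change from line to line.

\begin{definition}[Stabilised model]
For $0\le s\le\rho L$, the stabilised model at $s$ has parameters $(\lambda',\delta s)$. All these models are built from the same $x^0$, $W$ and $B$. Let $F(s)=\log Z(\lambda',\delta s)$ and $\B=\sigma(x^0,W)$, and define
\[
\X_N(a)=\rho\Big(F(\rho a)-\frac{N\delta}4(\rho a)^2\Big),\qquad\bar\X_N(a)=\E[\X_N(a)\mid\B],\qquad0\le a\le L.
\]
\end{definition}

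We realise the original model $(\lambda,0)$ by adding to the model $(\lambda',0)$ an independent matrix observation of strength $\delta$, with noise $W'$. We write $Z=Z(\lambda,0)$.

Let $r(x)$ be $R(x,x^0)$ rounded towards zero to the lattice $N^{-1/2}\mathbb Z$. In any of the models, let $Z_r$ be the contribution of $\{x:r(x)=r\}$ to the partition function. Only $O(\sqrt N)$ values of $r$ occur, and they are bounded.

\begin{lemma}[Fractional moments]\label{frac}
Consider parameters $(\gamma,h)\in[1/2,2]\times[0,1]$. Put $y=\gamma|r|+h$ and $V_m(r)=\Lambda_m(y,y)-m(1+m)\gamma r^2/4$. For $0<m\le1/2$,
\begin{align}
\log\E Z_r^m&\le1+NV_m(r)&&(r\ge0),\label{f1}\\
\log\E Z_r^m&\le1+N\big[V_m(r)-2mh|r|-\Lambda_m(y,y)+\Lambda_m(y,-y)\big]&&(r<0),\label{f2}\\
\log\E Z(\gamma,h)^{-m}&\le NV_{-m}(r)&&(\text{any real }r\ge0).\label{f3}
\end{align}
Moreover $\Lambda_m(y,-y)\le\Lambda_m(y,y)$.
\end{lemma}
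\begin{proof}
Condition on $x^0$ and $B$. Let $G$ be the matrix noise term of the Hamiltonian plus an independent centred Gaussian constant of variance $\gamma Nr^2/2$. Let $G'(x)=\sqrt{\gamma|r|}\,z\cdot x$, with $z$ a standard Gaussian vector. The covariances of $G$ and $G'$ differ by $\gamma N(R(x,x')-|r|)^2/2\ge0$. By \eqref{kahane} with $\Phi(u)=u^m$, we may replace the compensated matrix noise by $G'-\E G'^2/2$, at the price of a factor $\exp(m(1-m)\gamma Nr^2/4)$.

On $\{r(x)=r\}$ the overlap $R=R(x,x^0)$ satisfies $NR^2/2\le N(rR-r^2/2)+1/2$. If $r<0$ it also satisfies $hR\le-hR-2h|r|$. After these substitutions we drop the constraint. The integral and the average over $x^0$ factorise over the sites, which gives \eqref{f1} and \eqref{f2}.

For \eqref{f3}, note that $\E Z(\gamma,h)^{-m}=\E_0Z(\gamma,h)^{1-m}$, where $\E_0$ refers to pure noise, and make the same comparison with exponent $1-m$. Finally, let $\zeta(\eta)=\int e^{\eta\xi-y\xi^2/2}dP(\xi)$, and let $\eta\sim\mathcal N(0,y)$ under $\E_0$. H\"older's inequality gives
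\[
e^{\Lambda_m(y,-y)}=\E_0[\zeta(-\eta)\zeta(\eta)^m]\le\E_0\zeta(\eta)^{1+m}=e^{\Lambda_m(y,y)}.\qedhere
\]
\end{proof}

\begin{lemma}[Localisation]\label{local}
The following bounds hold.
\begin{enumerate}
\item In the original model, $\nu(|R_{01}|>2\rho L)\le e^{-c_1L^5}$. Moreover, the sum $Z_{\rm out}=\sum_{r\notin[0,\rho L]}Z_r$ satisfies $\E\log(1+Z_{\rm out})\le CL$.
\item $\E|F(0)|\le CL\delta^{-1/2}$.
\item In the stabilised model, $\nu(|R_{01}-s|>\rho^{4/3})\le\exp(-N^{c_1})$, uniformly in $s\in[0,\rho L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any of the models, a set $\mathcal S$ of values of $r$ satisfies
\begin{equation}\label{ratio}
\nu\big(r(x^1)\in\mathcal S\big)\le\Big(\E Z(\gamma,h)^{-m}\sum_{r\in\mathcal S}\E Z_r^m\Big)^{1/2}.
\end{equation}
This follows from $u\le u^{m/2}$ on $[0,1]$, the Cauchy--Schwarz inequality and the subadditivity of $u^m$. We also use $\log(1+u)\le m^{-1}\log(1+u^m)$.

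\emph{1.} By \eqref{diag}, $V_m(r)\le m(C\rho^2r^2-c_0r^4+Cm|r|^3)$. For $|r|>\rho L$ take $m$ to be a small multiple of $\rho L$, so that $NV_m(r)\le-c_1L^5$. As $\E Z^{-m}\le1$, this proves the first claim. It also shows that these values of $r$ contribute $o(1)$ to the second. For $-\rho L\le r<0$, \eqref{taylor} gives $\Lambda_m(y,-y)-\Lambda_m(y,y)=-\frac23my^3+O(my^4)$. With $m$ a small constant, the bracket in \eqref{f2} is at most $m(C\rho^2r^2-|r|^3/4)\le C\rho^6=o(1/N)$. These values therefore contribute at most $CL$.

\emph{2.} Here $V_m(r)\le m(-\delta r^2/5-c_0r^4+Cm|r|^3)$, which is non-positive when $m$ is a small multiple of $\sqrt\delta$. Hence $\E F(0)\le CL/m$. The negative part of $F(0)$ has mean at most $1$, since $\E e^{-F(0)}=1$.

\emph{3.} For $r\ge0$ and $y=\lambda'r+\delta s$ we have
\[
y^2-\lambda'r^2=-\lambda'\delta(r-s)^2+\lambda'w\rho^2r^2+(\lambda'\delta+\delta^2)s^2.
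\]
Take $m=\rho$ and use \eqref{diag}. In the sum $V_m(r)+V_{-m}(s)$ the part linear in $m$ of the last term cancels. The errors $Cm\rho^2r^2+Cm^2y^3$ are at most $mc_0y^4+C\rho^5$. Thus
\[
V_m(r)+V_{-m}(s)\le-\rho\delta(r-s)^2/5+C\rho^5L^4.
\]
For $r<0$ the same bound holds with $V_m(r)-2m\delta s|r|$ in place of $V_m(r)$, because $(|r|-s)^2/5+2s|r|\ge(r-s)^2/5$. Since $N\rho\delta\rho^{8/3}=\rho^{-5/24}$, the claim follows from \eqref{ratio}.
\end{proof}

Let $\A$ be the set of $a\in[0,L]$ with $\rho a\in N^{-1/2}\mathbb Z$. Let $Q_N$ be the smallest maximiser of $\bar\X_N$ on $\A$.

\begin{proposition}[Two-sided bound]\label{sandwich}
We have
\begin{equation}\label{lower}
\rho\,\E\log Z\ge\E\bar\X_N(Q_N)-\rho L.
\end{equation}
Moreover there are random variables $\eta_N\ge0$ with $\E\eta_N\to0$ and the following property. For every $t\in[0,1]$ and every $\B$-measurable $1$-Lipschitz function $f:\mathbb R\to[0,1]$,
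\begin{equation}\label{upper}
\rho\,\E\Big[\log\big(Z\langle e^{tf(R_{01}/\rho)/\rho}\rangle\big)\Bigm|\B\Big]\le\E\Big[t\vee\max_{\A}(\X_N+tf)\Bigm|\B\Big]+\eta_N.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Lower bound.} Let $Y'$ be the matrix observation of strength $\lambda'$, and let $\mu$ be the posterior given $Y'$. The variable $r=\rho Q_N$ is a function of $(x^0,Y')$. Let $\mu_*$ be the law of $x^0$ given $(Y',r)$. It is $\mu$ conditioned on an event, whose $\mu$-probability we call $p_*$.

For a law $\pi$ of the signal, let $\ell_1(\pi)$ be the likelihood ratio of a new matrix observation of strength $\delta$, and $\ell_2(\pi)$ that of a field of strength $\delta r$. Thus $Z=e^{F(0)}\ell_1(\mu)$ and $e^{F(r)}=e^{F(0)}\ell_2(\mu)$.

Condition on $(Y',r)$ and interpolate, with prior $\mu_*$, through the strengths $(u\delta,(1-u)\delta r)$. By \eqref{nish} the derivative in $u$ of the expected log-likelihood ratio is $\frac{N\delta}4[\nu_u((R_{12}-r)^2)-r^2]$. Hence
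\[
\E\log\ell_1(\mu_*)\ge\E\log\ell_2(\mu_*)-N\delta\,\E r^2/4.
\]
Now $\ell_1(\mu)\ge p_*\ell_1(\mu_*)$ and $-\E\log p_*\le\log|\A|\le L$. Also $\E\log[\ell_2(\mu_*)/\ell_2(\mu)]\ge0$, being an average of relative entropies. Since $r$ is $\B$-measurable, \eqref{lower} follows.

\emph{Upper bound.} Condition on $\B$ and abbreviate $R=R(x,x^0)$, $r=r(x)$. On the set where $0\le r\le\rho L$, consider
\[
G(x)=\sqrt{\frac\delta{2N}}\sum_{i,j}W'_{ij}x_ix_j+\omega'(N\delta r^2/2),\qquad G'(x)=x\cdot B(\delta r),
\]
with $\omega'$ an independent Brownian motion. The covariances differ by
\[
\frac{N\delta}2\big(R(x,x')-r(x)\wedge r(x')\big)^2\ge0.
\]
Apply \eqref{kahane} with $\Phi(u)=\log(e^{t/\rho}+u)$ and
\[
d\pi=\exp\big(H_{\lambda',0}+N\delta R^2/2+N\delta r^2/4+tf(R/\rho)/\rho\big)\,dP^{\otimes N}.
\]
On the left the total exponent is $H_{\lambda,0}+tf(R/\rho)/\rho+\omega'(N\delta r^2/2)$. Removing the centred term $\omega'$ decreases the expectation, by Jensen's inequality. On the right the total exponent is
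\[
H_{\lambda',\delta r}-\frac{N\delta r^2}4+\frac{N\delta(R-r)^2}2+\frac{tf(R/\rho)}\rho\le H_{\lambda',\delta r}-\frac{N\delta r^2}4+\frac{tf(r/\rho)}\rho+2.
\]
So the right side is at most $\rho^{-1}\E[t\vee\max_\A(\X_N+tf)\mid\B]+CL$. The remaining configurations add at most $\log(1+Z_{\rm out})$ to the logarithm, since $u+e^{t/\rho}Z_{\rm out}\le(e^{t/\rho}+u)(1+Z_{\rm out})$. Lemma \ref{local} completes the proof.
\end{proof}

\section{Solution in the tricritical window}\label{sec4}
It remains to find the limit of $\X_N$. Let $T=2\psi'$, so that $T(y)=y-8cy^3+O(y^4)$ and $T'(y)\le1$ for small $y$. For $s\in[0,\rho L]$, the function $r\mapsto T(\lambda'r+\delta s)-r$ decreases strictly on $[0,2s]$ from a non-negative value to a non-positive one. Call its zero $\bar r=\bar r(s)$. With $y=\lambda'\bar r+\delta s$, the equation reads $\delta(\bar r-s)=w\rho^2\bar r-8cy^3+O(y^4)$. Hence, uniformly in $s$,
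\begin{equation}\label{fixed}
|\bar r-s|\le Cs\rho^{7/8}L^2,\qquad\delta(\bar r-s)=w\rho^2s-8cs^3+o(\rho^2s+s^3).
\end{equation}
The next two lemmas are proved in Appendix \ref{appA}.

\begin{lemma}[Concentration]\label{conc}
In the stabilised model, uniformly in $s\in[0,\rho L]$,
\[
\nu\big((R_{12}-\bar r)^2\big)\le C\frac{\delta+s}{N\delta^2},\qquad|\nu(R_{12})-\bar r|\le C\frac{\delta+s}{N\delta^3}.
\]
\end{lemma}

\begin{lemma}[Correlated copies]\label{chaos}
Fix $0<a\le b$. Consider the stabilised models at $\rho a$ and $\rho b$, with the same signal and with noises of correlation $t=1-\tau\rho\in[0,1)$. Let $S$ be the overlap between a sample from the first and a sample from the second. With constants depending on $a,b$:
\begin{enumerate}
\item $\nu(S^2)\le C\rho^2\min(1,\tau^{-2})$;
\item for fixed $\tau>0$, $S/\rho$ converges in $L^2(\nu)$ to the root $x_-(\tau)\in(0,a)$ of
\begin{equation}\label{root}
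(a-x)(b-x)=\tau x;
\end{equation}
\item $\Var\big(\E[F(\rho a)\mid x^0]\big)\le C/\rho$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Functional limit]\label{fclt}
The pair $(\X_N,\bar\X_N)$ converges in law to $(\X,\X)$, uniformly on compact intervals. There are uniformly integrable variables $\Theta_N$ such that $\X_N(a)\vee\bar\X_N(a)\le\Theta_N-ca^4/2$ on $[0,L]$.
\end{proposition}
\begin{proof}
\emph{Drift and tightness.} Regard $h$ as time. It\^o's formula gives
\[
d\log Z(\lambda',h)=\tfrac12|\langle x\rangle|^2dh+\langle x\rangle\cdot d\widetilde B,
\]
where the innovation process $\widetilde B$ is a Brownian motion in the filtration of the observations. Since $|\langle x\rangle|^2=N\langle R_{12}\rangle$, we obtain
\begin{equation}\label{decomp}
\X_N(a)=\frac{N\rho^2\delta}2\int_0^a\big(\bar r(\rho v)-\rho v\big)dv+\int_0^a\zeta_N(v)\,dv+e_N(a).
\end{equation}
Here $\zeta_N(v)=\frac12N\rho^2\delta\,(\langle R_{12}\rangle-\bar r(\rho v))$ is computed in the stabilised model at $\rho v$, and $e_N$ is $\rho F(0)$ plus $\rho$ times the stochastic integral.

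By \eqref{fixed}, the first term of \eqref{decomp} is $wa^2/4-ca^4+o(a^2+a^4)$, uniformly on $[0,L]$. By Doob's inequality, the supremum of the martingale part of $e_N$ has second moment at most $C\rho^2N\delta(\rho L)^2=C\rho^{1/8}L^2$. With Lemma \ref{local}, this gives $\E\sup|e_N|\to0$. Lemma \ref{conc} gives
\begin{equation}\label{zeta}
\E\zeta_N(v)^2\le C(1+v),\qquad|\E\zeta_N(v)|\le C\rho^{3/4}L.
\end{equation}
The first bound and the Cauchy--Schwarz inequality show that $\X_N$ is tight on compact intervals. The second shows that $\E\X_N(a)\to wa^2/4-ca^4$.

The variable $M=\int_0^L\zeta_N(v)^2(1+v)^{-5/2}dv$ has bounded mean, and $|\int_0^a\zeta_N|\le\sqrt M(1+a)^{7/4}$. Therefore
\[
\X_N(a)+ca^4/2\le C(1+M^{8/9})+\sup|e_N|,
\]
and the right side is uniformly integrable. Taking conditional expectations yields the same conclusions for $\bar\X_N$.

\emph{Finite-dimensional laws.} Fix positive $a_1,\dots,a_k$ and real $\theta_1,\dots,\theta_k$. Let
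\[
J=\rho\sum_j\theta_j\big(F(\rho a_j)-\E[F(\rho a_j)\mid x^0]\big).
\]
Given $x^0$, this is a Lipschitz function of a standard Gaussian vector $g$, made of $W$ and finitely many normalised increments of $B$. By \eqref{cov},
\[
\frac d{dv}\E e^{ivJ}=-v\,\E[\mathcal Te^{ivJ}],\qquad\mathcal T=\int_0^1\nabla J(g)\cdot\nabla J(g_t)\,dt.
\]
In the notation of Lemma \ref{chaos}, a pair of points $a\le b$ contributes to $\mathcal T$ the term
\[
\rho^2\int_0^1\Big\langle\frac{\lambda'N}2S^2+N\delta\rho aS\Big\rangle dt=\frac{\lambda'}2\int_0^{1/\rho}\big\langle(S/\rho)^2\big\rangle\,d\tau+O_{L^1}(\rho^{1/8}).
\]
By parts 1 and 2 of that lemma and dominated convergence, this tends in $L^1$ to
\[
\frac12\int_0^\infty x_-(\tau)^2d\tau=\int_0^a(a-x)(b-x)\,dx.
\]
The equality follows from \eqref{root} by an integration by parts. The right side is the covariance of $\int_0^a\omega$ and $\int_0^b\omega$. Thus $\mathcal T$ tends in $L^1$ to the variance of $\sum_j\theta_j\int_0^{a_j}\omega$, and the differential equation shows that $J$ has the corresponding Gaussian limit. Part 3 of the lemma allows us to centre by $\E F$ instead of $\E[F\mid x^0]$. Hence $\X_N$ converges to $\X$.

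Finally, the Poincar\'e inequality in the field noise gives, for fixed $a$,
\[
\E(\X_N(a)-\bar\X_N(a))^2\le\rho^2N\delta\rho a\,\nu(R_{12})=O(\rho^{1/8}).
\]
Together with tightness this proves the joint convergence.
\end{proof}

We can now state the main result.

\begin{theorem}[Tricritical scaling limit]\label{main}
Let $P$ be tricritical, $h=0$ and $\lambda=1+wN^{-2/5}$. Let $Q$ be the maximiser of the process \eqref{limit}. For every $k\ge1$,
\begin{equation}\label{joint}
\Big(N^{-1/5}\log Z,\ \big(N^{1/5}R_{\alpha\beta}\big)_{0\le\alpha<\beta\le k}\Big)\longrightarrow\big(\X(Q),\ (Q,\dots,Q)\big)
\end{equation}
in law under $\nu$. Moreover
\begin{align*}
I_N&=\frac{\lambda N}4-N^{1/5}\big(\E\X(Q)+o(1)\big),\\
\mathrm{MMSE}_N&=1-N^{-2/5}\big(\E Q^2+o(1)\big).
\end{align*}
\end{theorem}
\begin{proof}
The mesh of $\A$ tends to zero and $\X_N(0)\to0$ in $L^1$. By Propositions \ref{argmax} and \ref{fclt}, therefore,
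\begin{equation}\label{three}
\big(\X_N,\ Q_N,\ \bar\X_N(Q_N)\big)\longrightarrow\big(\X,\ Q,\ \X(Q)\big)
\end{equation}
in law, and the maxima appearing in Proposition \ref{sandwich} are uniformly integrable.

\paragraph{Free energy:} Let $\Sigma_N=\E[0\vee\max_\A\X_N\mid\B]$. Then $\Sigma_N\ge\bar\X_N(Q_N)$, and the means of both sides tend to $\E\X(Q)$. By \eqref{upper} with $t=0$, we have $\rho\E[\log Z\mid\B]\le\Sigma_N+\eta_N$. By \eqref{lower}, the mean of the left side is at least $\E\X(Q)-o(1)$. It follows that $\rho\E[\log Z\mid\B]-\bar\X_N(Q_N)\to0$ in $L^1$.

The Poincar\'e inequality in $W'$ and Lemma \ref{local} give
\[
\rho^2\,\E\Var(\log Z\mid\B)\le\rho^2N\delta\,\nu(R_{12}^2)/2\le C\rho^{1/8}L^2.
\]
Hence
\begin{equation}\label{free}
\rho\log Z-\bar\X_N(Q_N)\longrightarrow0\quad\text{in }L^1.
\end{equation}

\paragraph{Overlaps:} Take $f(a)=|a-Q_N|\wedge1$ in \eqref{upper}, and put $f_*(a)=|a-Q|\wedge1$. Jensen's inequality, \eqref{three} and \eqref{free} give, for $0<t\le1$,
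\[
\limsup_{N\to\infty}\nu\big(f(R_{01}/\rho)\big)\le\E\,\frac{t\vee\sup(\X+tf_*)-\X(Q)}t.
\]
The ratio lies in $[0,1]$. It tends to $f_*(Q)=0$ almost surely as $t\downarrow0$, because the maximiser is unique and $\X(Q)>0$. Thus $R_{01}/\rho-Q_N\to0$ in probability, and the same holds for every $R_{0\alpha}$. In particular $(R_{01}-R_{02})/\rho\to0$. By exchangeability, any two overlaps sharing an index differ by $o(\rho)$ in probability. With \eqref{three} and \eqref{free}, this proves \eqref{joint}.

\paragraph{Information and error:} The formula for $I_N$ follows from \eqref{info} and \eqref{free}. The function $w\mapsto\rho\E\log Z$ is convex, and by \eqref{nish} its derivative is $\nu(R_{12}^2)/(4\rho^2)$. It converges pointwise to the differentiable function $\E\X(Q)$, so the derivatives converge as well. Proposition \ref{argmax} and \eqref{mmse} give the last formula.
\end{proof}

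\begin{remark}
Balancing the quartic potential $Nr^4$ against thermal fluctuations would suggest the overlap scale $N^{-1/4}$. The proof shows that the potential carries a random part of size $\sqrt{Nr^3}$, which dominates at that scale. The two are comparable at $r=N^{-1/5}$. By \eqref{joint} all replicas share one overlap, but that overlap has an atomless limit law. Replica symmetry therefore holds in the window, while self-averaging fails.
\end{remark}

\begin{proposition}
Write $Q_{w,c}$ for the maximiser of \eqref{limit}.
\begin{enumerate}
\item $Q_{w,c}$ has the same law as $c^{-2/5}Q_{wc^{-1/5},1}$.
\item As $w\to+\infty$, $Q_{w,c}^2/w\to1/(8c)$ in probability.
\item As $w\to-\infty$, $w^2Q_{w,c}$ converges in law to the maximiser of $\int_0^a\omega-a^2/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
The process $a\mapsto\int_0^{ua}\omega$ has the law of $a\mapsto u^{3/2}\int_0^a\omega$. The choice $u=c^{-2/5}$ proves 1. With $u=\sqrt w$ the process becomes $w^2(a^2/4-ca^4+w^{-5/4}\int_0^a\omega)$, which proves 2. With $u=w^{-2}$ it becomes $|w|^{-3}(\int_0^a\omega-a^2/4-c|w|^{-5}a^4)$. The limiting maximiser exists and is unique by the argument of Proposition \ref{argmax}, since $\int_0^a\omega=o(a^2)$ at infinity. This proves 3.
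\end{proof}

\begin{remark}
By part 1, all tricritical priors give the same scaling limit up to a change of units. Part 2 matches the solution $\sqrt{(\lambda-1)/(8c)}$ of the replica symmetric equation just above the transition.
\end{remark}

\section{Conclusions and perspectives}\label{sec5}
At the tricritical point the mutual information falls below $\lambda N/4$ by an amount of order $N^{1/5}$, whereas the deficit is bounded at any fixed $\lambda<1$ \cite{EKJ}. The optimal overlap is polynomially larger than the scale $N^{-1/3}$ of the critical Sherrington--Kirkpatrick model \cite{DH2}. No random matrix theory enters the proof. The integrated Brownian motion comes from the factorised form of \eqref{root}, which is special to $\kappa=2$.

Our theorem is restricted to scalar bounded priors and Gaussian noise. The symmetric model with four communities also lies on the boundary between continuous and discontinuous transitions \cite{LKZ}. We expect the same exponents there, and in sparse block models at their tricritical points, but we have not proved this. We also do not know whether a polynomial-time estimator attains the overlap $N^{-1/5}$ inside the window.

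\appendix
\numberwithin{equation}{section}
\section{Appendix: Proofs of Lemmas \ref{conc} and \ref{chaos}}\label{appA}
Write $\xi_\alpha=x^\alpha_N$ and $R^-_{\alpha\beta}=R_{\alpha\beta}-\xi_\alpha\xi_\beta/N$. We use interpolations $\nu_u$, $0\le u\le1$, with $\nu_1=\nu$, in which the strengths of the observations involving site $N$ are affine in $u$. Let $K_{\alpha\beta}$ be the $u$-derivative of the covariance of the Hamiltonians of replicas $\alpha$ and $\beta$. Let $K_{0\alpha}$ be the derivative of the signal term of replica $\alpha$. Gaussian integration by parts gives the usual cavity formula \cite{Tal,EKJ}, which we write as
\begin{equation}\label{cavity}
\frac{d^j}{du^j}\nu_u(f)=\nu_u\Big(f\Big(\sum_{\alpha<\beta}K_{\alpha\beta}\Big)^j\Big)\Big|_{n=0}.
\end{equation}
The sum runs over pairs taken from the signal and $n$ replicas of each system present. By symmetry the expectation is a polynomial in $n$, which is evaluated at $n=0$. The formula also holds conditionally on $x^0$.

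For a single system, exchangeability lets us count the signal as a replica. If $f$ depends on replicas $1,\dots,k$, the first derivative is then
\begin{equation}\label{first}
\nu_u\Big(f\Big[\sum_{\alpha<\beta\le k}K_{\alpha\beta}-(k-1)\sum_{\alpha\le k}K_{\alpha,k+1}+\binom k2K_{k+1,k+2}\Big]\Big).
\end{equation}
Since $K$ is bounded, Gronwall's lemma gives $\nu_u(f)\le C\nu(f)$ for $f\ge0$. We use this to bound all Taylor remainders.

\begin{proof}[Proof of Lemma \ref{conc}]
Multiply the strength of the matrix entries involving site $N$ by $u$, and give that site the field $\delta s+(1-u)\lambda'\bar r$. With $D=R-\bar r$ and $D^-=R^--\bar r$, we have $K_{\alpha\beta}=\lambda'D^-_{\alpha\beta}\xi_\alpha\xi_\beta+O(1/N)$. At $u=0$ the site is an independent scalar channel of strength $y=\lambda'\bar r+\delta s$, so $\nu_0(\xi_1\xi_2)=T(y)=\bar r$. Formula \eqref{first}, applied to that scalar channel at strength zero, gives
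\begin{equation}\label{coeff}
\nu_0\big((\xi_1\xi_2-\bar r)\xi_\alpha\xi_\beta\big)=O(y^2)+\begin{cases}1+2y&\text{if }\{\alpha,\beta\}=\{1,2\},\\ y&\text{if these pairs share one index},\\0&\text{if they are disjoint}.\end{cases}
\end{equation}
The coefficient $2$ in the first line is $\kappa$.

Set $A_1=\nu(D_{12}^2)$, $A_2=\nu(D_{12}D_{13})$ and $A_3=\nu(D_{12}D_{34})$, so that $|A_2|,|A_3|\le A_1$. By symmetry among the sites,
\[
\nu(D_{12}D_{\alpha\beta})=\nu\big((\xi_1\xi_2-\bar r)D^-_{\alpha\beta}\big)+O(1/N).
\]
Expand the right side to first order at $u=0$, where its value vanishes, using \eqref{first} and \eqref{coeff}. The remainder is $O(\nu|D_{12}|^3+1/N)$. The error made in replacing $\nu_0(D^-D^-)$ by $\nu(DD)$ has the same order. Put $\gamma=1-\lambda'\sim\delta$ and $\hat y=\lambda'y$. The choices $(\alpha,\beta)=(1,2),(1,3),(3,4)$ yield
\begin{align*}
\gamma A_1&=2\hat y(A_1-A_2)+O(\mathcal E),\\
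\gamma A_2&=\hat y(A_1+A_2-2A_3)+O(\mathcal E),\\
\gamma A_3&=4\hat y(A_2-A_3)+O(\mathcal E),
\end{align*}
where $\mathcal E=1/N+\nu|D_{12}|^3+y^2A_1$. In terms of $A'=A_1-2A_2+A_3$ and $A''=A_2-A_3$, the system is triangular:
\[
\gamma A'=O(\mathcal E),\qquad(\gamma+\hat y)A''=\hat yA'+O(\mathcal E),\qquad\gamma A_3=4\hat yA''+O(\mathcal E).
\]
Hence $A_1=A'+2A''+A_3\le C(\delta+s)\delta^{-2}\mathcal E$.

By Lemma \ref{local} and \eqref{fixed}, $\mathcal E\le C/N+C\rho^{4/3}A_1$. Since $(\delta+s)\delta^{-2}\rho^{4/3}\le2\rho^{1/12}L\to0$, the term containing $A_1$ can be absorbed. This proves the first bound. The same expansion applied to $\nu(D_{12})=\nu(\xi_1\xi_2-\bar r)$ gives
\[
\nu(D_{12})=\lambda'(1+O(y^2))\,\nu(D_{12})+O(A_1+1/N),
\]
and the second bound follows because $y^2=o(\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chaos}]
Primed indices denote replicas of the second system, so $S=R_{11'}$.

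\paragraph{Preliminary bounds:} By Lemma \ref{local} and exchangeability, $R_{01}/\rho$ and $R_{12}/\rho$ tend to $a$ in every $L^p$. Likewise $R_{01'}/\rho$ and $R_{1'2'}/\rho$ tend to $b$. The Cauchy--Schwarz inequality for the tensors $\langle x^{\otimes2p}\rangle$ of the two systems gives
\begin{equation}\label{support}
\nu(S^{2p})\le\big(\nu(R_{12}^{2p})\,\nu(R_{1'2'}^{2p})\big)^{1/2}=(ab+o(1))^p\rho^{2p}.
\end{equation}

Let $\Gamma$ be the posterior covariance matrix of the first system, and let $\Gamma'$ be the posterior second moment matrix of the second. In the Hilbert--Schmidt norm,
\[
N^{-2}\E\|\Gamma\|^2=A'=o(\rho^2),\qquad N^{-2}\E\|\Gamma'\|^2=\nu(R_{1'2'}^2)=O(\rho^2).
\]
Therefore
\begin{equation}\label{thermal}
\nu\big((R_{21'}-S)^2\big)=2N^{-2}\,\E\operatorname{Tr}(\Gamma\Gamma')=o(\rho^2).
\end{equation}
The same bound holds for $R_{12'}$.

\paragraph{Cavity identity:} In both systems, multiply by $u$ the strength of all observations involving site $N$. Then $K_{\alpha\beta}=y_{\alpha\beta}\xi_\alpha\xi_\beta+O(1/N)$, where
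\[
y_{\alpha\beta}=\begin{cases}\lambda'R_{\alpha\beta}+\delta\rho a&\text{within the first system, signal included},\\\lambda'R_{\alpha\beta}+\delta\rho b&\text{within the second system, signal included},\\t(\lambda'R_{\alpha\beta}+\delta\rho a)&\text{across the two systems}.\end{cases}
\]
All these variables are $O(\rho)$ in every $L^p$. At $u=0$ the $\xi_\alpha$ are independent with law $P$, and independent of the other sites.

Let $\varphi=S-d$, with $d$ a constant, $|d|\le C\rho$. Symmetry among the sites gives $\nu(S\varphi)=\nu(\xi_1\xi_{1'}\varphi)$. Replace $S$ by $R^-_{11'}$ in the last factor and expand to second order with \eqref{cavity}.

The only first-order term that survives is $y_{11'}$. The surviving second-order terms are $\frac\kappa2y_{11'}^2$ and $\sum_\beta y_{1\beta}y_{\beta1'}$, the sum running over $\beta\ne1,1'$. In that sum the signal has weight $1$, and a new replica of either system has weight $-1$. For a function $f$ that does not involve site $N$, the first derivative of $\nu_u(f)$ at $u=0$ is $O(\nu|f|/N)$. Replacing $\nu_0$ by $\nu$ thus costs two further factors $y$. Since $\kappa=2$, we arrive at
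\begin{equation}\label{sd}
\nu\Big(\varphi\big[S-y_{11'}-y_{11'}^2-y_{01}y_{01'}+y_{12}y_{21'}+y_{12'}y_{1'2'}\big]\Big)=O\big(\rho^3\nu(\varphi^2)^{1/2}+1/N\big),
\end{equation}
uniformly in $t$.

\paragraph{Proof of 1:} Take $d=0$. As $1-t\lambda'\ge\tau\rho$ and $\delta\rho\le\rho^2$, identity \eqref{sd} gives
\[
\tau\rho\,\nu(S^2)\le C\rho^2\nu(S^2)^{1/2}+C/N.
\]
Hence $\nu(S^2)\le C(\rho^2\tau^{-2}+\rho^4\tau^{-1})$. The claim follows from $\tau\le1/\rho$ and \eqref{support}.

\paragraph{Proof of 2:} Let $x_-<x_+$ be the roots of \eqref{root}. Then $0<x_-<a$ and $x_+=ab/x_->\sqrt{ab}$. Put $\hat S=S/\rho$. By the preliminary bounds, the square bracket in \eqref{sd} equals
\[
\rho^2\big[\tau\hat S-(a-\hat S)(b-\hat S)\big]+o_{L^2}(\rho^2).
\]
Taking $d=\rho x_-$, we find that $\nu\big((\hat S-x_-)^2(x_+-\hat S)\big)\to0$. By \eqref{support}, all moments of $\hat S$ are bounded and every limit law of $\hat S$ is supported in $[-\sqrt{ab},\sqrt{ab}]$. On this interval $x_+-\hat S$ is positive, so the limit is the point mass at $x_-$.

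\paragraph{Proof of 3:} Apply the last interpolation to the first system alone, and let $F_u$ be its free energy. Then $F_0$ does not depend on $x_N^0$, and
\[
\frac d{du}\E[F_u\mid x^0]=\nu_u\big(K_{01}-\tfrac12K_{12}\bigm|x^0\big).
\]
At $u=0$ this is $O(1/N)$, because $P$ is centred. By \eqref{cavity}, its derivative in $u$ is at most $C\nu(y_{01}^2+y_{12}^2\mid x^0)+C/N$ in absolute value. Thus $\E[F_1-F_0\mid x^0]$ is $O(\rho^2)$ in $L^2$. The Efron--Stein inequality bounds the variance of $\E[F_1\mid x^0]$ by $CN\rho^4=C/\rho$.
\end{proof}

\section{Appendix: the case of two unequal communities}\label{appB}
Let $P$ give mass $p$ to $\sqrt{(1-p)/p}$ and mass $1-p$ to $-\sqrt{p/(1-p)}$. Then $\kappa=(1-2p)^2/(p(1-p))$, which equals $2$ for $p=1/2-1/\sqrt{12}$.

\begin{proposition}\label{example}
For $p=1/2-1/\sqrt{12}$ this prior is tricritical, with $c=3/8$.
\end{proposition}
\begin{proof}
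Let $m$ and $V$ be the posterior mean and variance in the scalar channel, regarded as processes in the strength $y$. On the support of $P$ we have $\xi^2=1+\sqrt2\,\xi$. Hence $V=1+\sqrt2\,m-m^2$ and $(\sqrt2-2m)^2=6-4V$. The filtering equation is $dm=V\,d\widetilde B$, with $\widetilde B$ the innovation. By It\^o's formula, the moments $v_k=\E V^k$ satisfy
\[
v_k'=3k(k-1)v_k-k(2k-1)v_{k+1},\qquad v_k(0)=1.
\]
Since $2\psi'=\E m^2=1-v_1$, we get $2\psi''=v_2$. The equations give $v_2'(0)=0$ and $v_2''(0)=-18$. Thus $v_2=1-9y^2+O(y^3)$ and $U(y)=\frac38y^4+O(y^5)$.

Suppose that $v_2$ returns to the value $1$ for the first time at some $y>0$. Then $v_2'(y)\ge0$. But $v_1(y)<1$, so the Cauchy--Schwarz inequality gives $v_3\ge v_2^2/v_1>1$, and $v_2'=6(v_2-v_3)<0$ at that point. This contradiction shows that $v_2<1$ on $(0,\infty)$. Therefore $U''=(1-v_2)/2>0$ there, and $U>0$.
\end{proof}

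\end{document}
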